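# A short proof of the Ehrenborg–Karu inequality for the cd-index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrenborg and Karu proved that a Gorenstein\* lattice satisfies $\Psi(\Lambda)\ge\Psi[\hat0,\nu]\cdot\Psi(\operatorname{Pyr}[\nu,\hat1])$. They deduced Stanley's conjecture that Boolean algebras minimize the cd-index. We prove the inequality using linear algebra on the space of functions on maximal chains, together with one chain count. We use no sheaves or commutative algebra, and we assume no positivity theorem. Karu's nonnegativity theorem and the decomposition theorem for subdivisions follow from the same argument.

## 1. Introduction

### The theorem

Let $P$ be a finite graded poset with $\hat0$, $\hat1$ and rank function $\rho$. The homology of a poset means the reduced real homology of its order complex, and the empty poset is a $(-1)$-sphere. We call $P$ *Gorenstein\** if every open interval $(x,y)$ has the homology of a sphere of dimension $\rho(y)-\rho(x)-2$. Such a poset is Eulerian, and its closed intervals are Gorenstein\*. The *pyramid* of $P$ is $\operatorname{Pyr}P=P\times\{0<1\}$. It is Eulerian if $P$ is.

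Let $a,b$ be noncommuting variables. For a chain $C$ whose ranks lie in $[k]=\{1,\dots,k\}$, put $\operatorname{wt}_k(C)=w_1\cdots w_k$, where $w_i=b$ if $C$ has an element of rank $i$, and $w_i=a-b$ otherwise. Let $\operatorname{top}C$ be the largest element of $C$, with $\operatorname{top}\emptyset=\hat0$. For a set $K$ of elements of rank at most $k$, put
$$\Psi_k(K)=\sum_{C:\ \operatorname{top}C\in K}\operatorname{wt}_k(C).$$
If $P$ has rank $n+1$, put $\Psi(P)=\Psi_n(P\setminus\{\hat1\})$. We write $\Psi[x,y]$ for $\Psi([x,y])$.

A *cd-polynomial* is a homogeneous polynomial in $c=a+b$ and $d=ab+ba$. Inequalities between cd-polynomials refer to the coefficients of words in $c,d$. If $P$ is Eulerian, then $\Psi(P)$ is a cd-polynomial, the *cd-index* of $P$ (Fine; see [BK]). We write $f\mapsto\bar f$ for the ring automorphism exchanging $a$ and $b$. It fixes every cd-polynomial.

**Theorem 1** (Ehrenborg–Karu [EK, Theorem 1.2]). *If $\Lambda$ is a Gorenstein\* lattice and $\hat0<\nu<\hat1$, then*
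$$\Psi(\Lambda)\ \ge\ \Psi[\hat0,\nu]\cdot\Psi(\operatorname{Pyr}[\nu,\hat1]).$$

In [EK] the top element of a poset is omitted, so these intervals appear there as half-open intervals.

### Previous work

Stanley [S] proved that polytopes have nonnegative cd-index. Billera and Ehrenborg [BE] proved Theorem 1 for polytopes. Both proofs use shellings. Karu [K1] proved nonnegativity for all Gorenstein\* posets using Cohen–Macaulay sheaves and their duality.

The proof of Theorem 1 in [EK] has three main ingredients:

1. Karu's positivity theorem for sheaves, whose extension to posets is carried out in the appendix of [EK].
2. A decomposition theorem for subdivisions, deduced from the decomposition of pure sheaves.
3. The fact that $\Lambda\setminus[\nu,\hat1]$ is a homology ball with a specified boundary, proved by sheaf duality and a spectral sequence.

Murai and Yanagawa [MY] recast the first ingredient in terms of squarefree modules. Karu [K2] gave a second sheaf-theoretic proof of nonnegativity, for complete fans only. Dornian, Katz and Tsang [DKT] proved the decomposition identity by counting chains; positivity of its terms still needs the first ingredient. Stapledon [St] developed related identities for elements that have a join with every other element. The simplest earlier proof of Theorem 1 that I know is that of [EK] with these improvements.

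### What is new

The contribution is the proof. The three ingredients change as follows.

1. **Positivity becomes linear algebra.** Sheaf duality is replaced by taking a dual basis. The letter $d$ arises from a quotient $X^\perp/X$, where $X$ is an isotropic space of functions on maximal chains (Proposition 3).
2. **No subdivision is needed.** One chain identity, applied to both $\Lambda$ and the pyramid, reduces Theorem 1 to positivity.
3. **No homology ball has to be recognized.** The only topological fact needed about joins is the contraction $y\le y\vee\nu\ge x\vee\nu$.

Sections 2–4 contain the whole proof. They assume only the existence of the cd-index, the Krull–Schmidt theorem for finite-dimensional representations, and basic simplicial homology. Section 5, which is not needed for Theorem 1, proves the decomposition theorem of [EK].

Several ideas come from earlier work. The two branches of our induction correspond to Karu's operations $\mathcal C$ and $\mathcal D$, and Theorem 5 is a case of his positivity theorem. Orientation pairings, isotropic subspaces and generic choices occur in [K2]. Adapted bases are familiar from Koszul algebras [PP], and the basis in Theorem 5 is in the spirit of Garsia [G]. Inverting the pyramid matrix goes back to [BE]; see also [EK, §3].

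## 2. Systems of subspaces

A *system* is a finite-dimensional real vector space $V$ with a list of subspaces $V_1,\dots,V_m$. It is *split* if it has an *adapted basis*, meaning a basis of $V$ that contains a basis of each $V_i$.

Give each vector $v$ of an adapted basis the word whose $i$th letter is $a$ if $v\in V_i$ and $b$ otherwise. The *index* $[V]$ is the sum of these words. It does not depend on the basis, because inclusion–exclusion recovers it from the dimensions of the intersections of the $V_i$.

For subspaces $X\subseteq T\subseteq V$, we make $T/X$ a system using the images of the spaces $T\cap V_i$. Call $X$ *compatible* if the longer system $(V;V_1,\dots,V_m,X)$ is split. In that case $X$ and $V/X$ are split, and
$$\text{the index of }(V;V_1,\dots,V_m,X)\text{ is }[X]\,a+[V/X]\,b. \tag{1}$$

**Lemma 2.** *Let $X$ be a compatible subspace of a system $V$.*

(i) *If $T\supseteq X$ is also compatible, then $T/X$ is split and $[T/X]=[T]-[X]$.*

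(ii) *Suppose $V$ has a nondegenerate symmetric bilinear form with $V_i^\perp=V_i$ for all $i$. Then $X^\perp$ is compatible and $[X^\perp]=\overline{[V/X]}$.*

*Proof.* Fix a basis adapted to $V_1,\dots,V_m,X$.

(i) The projection onto $X$ along the remaining basis vectors preserves each $V_i$. It also preserves $T$, since $X\subseteq T$. Hence $T\cong X\oplus T/X$ as systems.

Systems are representations of the quiver with $m$ arrows into one vertex. The split systems are exactly the direct sums of systems with one-dimensional ambient space, and the latter are indecomposable. Since $T$ is split, Krull–Schmidt shows that its summand $T/X$ is split. Indices add in direct sums.

(ii) Let $\{v^*\}$ be the dual basis with respect to the form. If $W$ is spanned by some of the original basis vectors, then $W^\perp$ is spanned by the $v^*$ with $v\notin W$. Apply this to each $V_i=V_i^\perp$ and to $X$. It shows that the dual basis is adapted to $V_1,\dots,V_m,X^\perp$, that the word of $v^*$ is the bar of the word of $v$, and that $v^*\in X^\perp$ exactly when $v\notin X$. ∎

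## 3. Positivity

Throughout this section, $P$ is a Gorenstein\* poset of rank $n+1$.

### Functions on flags

A *flag* is a maximal chain $F=(x_1<\dots<x_n)$ of $(\hat0,\hat1)$. Intervals of rank two have exactly two middle elements. So there is a unique flag $s_iF$ that differs from $F$ exactly in rank $i$. The $s_i$ are involutions, and $s_is_j=s_js_i$ for $|i-j|\ge2$.

Any two flags are connected by the moves $s_i$. This is clear for $n\le1$. For $n\ge2$, flags sharing an element are connected by induction on the rank, and the order complex of $(\hat0,\hat1)$ is connected.

Let $\sum_F\varepsilon(F)F$ be a nonzero top-dimensional cycle of $(\hat0,\hat1)$. The cycle condition says that
$$\varepsilon(s_iF)=-\varepsilon(F). \tag{2}$$
By connectivity, $\varepsilon$ is nowhere zero.

Let $E$ be the space of real functions on flags. The $s_i$ act on $E$. Put $U_i=\{u\in E:s_iu=u\}$, the space of functions that do not depend on $x_i$. For $0\le k\le n$, let $R_k$ be the algebra of operators on $E$ generated by

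- the involutions $s_i$ with $i<k$, and
- multiplication by functions of $(x_1,\dots,x_k)$.

Thus $\mathbb R=R_0\subseteq R_1\subseteq\cdots$. All these generators are symmetric for the standard inner product. Since $s_i$ commutes with $R_{i-1}$, the space $U_i$ is $R_{i-1}$-stable.

For $1\le k\le n$, a *$k$-pair* $(M,N)$ consists of subspaces $N\subseteq M\subseteq E$ such that $M$ is $R_k$-stable, $N$ is $R_{k-1}$-stable, and the system
$$(M;\ M\cap U_1,\ \dots,\ M\cap U_{k-1},\ N)$$
is split. The index of the pair is the index of this system.

**Proposition 3.** *If a $k$-pair has index $f+gb$, where $f,g$ are cd-polynomials of degrees $k,k-1$, then $f\ge0$.*

*Proof.* We use induction on $k$. If $k=1$, then $f=(\dim N)\,c$. Let $k\ge2$ and write $f=f_1c+f_2d$, so that
$$f+gb=(f_1+f_2b)\,a+(f_1+f_2a+g)\,b.$$

*Step 1: $f_1\ge0$.* Put $X=N\cap U_{k-1}$, which is $R_{k-2}$-stable. By (1), $(N,X)$ is a $(k-1)$-pair of index $f_1+f_2b$. Hence $f_1\ge0$ by induction.

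From now on, regard $N$ as a system with the $k-2$ subspaces $N\cap U_1,\dots,N\cap U_{k-2}$. Then $X$ is compatible, and (1) gives
$$f_1=[X]\,a+\bigl([N/X]-f_2\bigr)\,b.$$
Since $\bar f_1=f_1$ and $\bar f_2=f_2$, it follows that
$$f_2=\overline{[N/X]}-[X]. \tag{3}$$

*Step 2: a bilinear form.* For a real function $t$ of $(x_k,\dots,x_n)$, define a symmetric form on $E$ by
$$\beta(u,v)=\sum_{F=(x_1,\dots,x_n)}\varepsilon(F)\,t(x_k,\dots,x_n)\,u(F)\,v(F).$$
We claim that $\beta$ is nondegenerate on $N$ for some $t$.

Since $N$ is $R_{k-1}$-stable, $N=\bigoplus_G N_G$, where $N_G$ consists of the functions in $N$ supported on flags beginning with $G=(x_1,\dots,x_{k-1})$. These summands are $\beta$-orthogonal. The determinant of $\beta$ on $N_G$ is a polynomial in the values of $t$. It is not the zero polynomial: setting $t(x_k,\dots,x_n)=\varepsilon(G,x_k,\dots,x_n)$ on the continuations of $G$ makes $\beta$ positive definite on $N_G$. Choose $t$ at which none of these finitely many polynomials vanishes. This proves the claim.

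For $i<k$, equation (2) gives $\beta(s_iu,s_iv)=-\beta(u,v)$. So both eigenspaces of $s_i$ are isotropic, meaning that $\beta$ vanishes identically on each of them. Taking $\beta$-orthogonal complements inside $N$, we obtain two facts.

- The case $i=k-1$ gives $X\subseteq X^\perp$.
- For $i\le k-2$, the space $N$ is $s_i$-stable, so it is the direct sum of two isotropic eigenspaces. Each must have dimension $\frac12\dim N$. Hence $(N\cap U_i)^\perp=N\cap U_i$.

Put $T=X^\perp$. By both parts of Lemma 2 and by (3), the system $T/X$ is split and
$$[T/X]=f_2.$$

*Step 3: $f_2\ge0$.* If $k=2$, then $f_2=\dim T/X\ge0$. If $k\ge3$, we identify $T/X$ with a $(k-2)$-pair.

Each generator of $R_{k-2}$ preserves $N$ and $X$, and is its own $\beta$-adjoint up to sign. It therefore preserves $T$. Let $Z$ be the orthogonal complement of $X$ in $T$ for the *standard* inner product. The generators are symmetric, so $Z$ is $R_{k-2}$-stable, and the projection $q:T\to Z$ along $X$ commutes with $R_{k-2}$.

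It follows that $q(T\cap U_i)=Z\cap U_i$ for $i\le k-3$, and that $Z'=q(T\cap U_{k-2})$ is $R_{k-3}$-stable. Thus $q$ identifies the system $T/X$ with $(Z;Z\cap U_1,\dots,Z\cap U_{k-3},Z')$. So $(Z,Z')$ is a $(k-2)$-pair of index $f_2$. Induction, with $g=0$, gives $f_2\ge0$. ∎

*Example.* For an $m$-gon, take $k=2$, $M=E$ and $N=U_2$. Then $N$ is the space of functions on the vertices, and $X$ is the line of constants. The space $X^\perp/X$ has dimension $m-2$, the coefficient of $d$ in $c^2+(m-2)d$.

### Pairs from order ideals

Call a nonempty order ideal $I\subseteq P\setminus\{\hat1\}$ *Cohen–Macaulay of rank $k$* if its maximal elements all have rank $k$ and, for each $x\in I$, the poset $I_{>x}$ has no homology below degree $k-\rho(x)-1$. For example, $[\hat0,\pi)$ is Cohen–Macaulay of rank $\rho(\pi)-1$.

For $S\subseteq[k]$, let $I_S$ be the order complex of the elements of $I$ with rank in $S$. We need the classical rank-selection lemma (see [Ba]), and we include its proof.

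**Lemma 4.** *If $I$ is Cohen–Macaulay of rank $k$, then $I_S$ has no homology below degree $|S|-1$.*

*Proof.* Let $\operatorname{lk}_S C$ be the link of a face $C$ in $I_S$. We show, by downward induction on $S$, that it has no homology below degree $|S|-|C|-1$.

For $S=[k]$, the link is a join of open intervals of $P$ and the poset $I_{>\operatorname{top}C}$. Each factor has homology only in its top dimension, so the join does too.

Suppose the claim holds for $S$. Let $i\in S$, and let $C$ be a face of $I_{S\setminus i}$. Then
$$H_j(\operatorname{lk}_SC,\ \operatorname{lk}_{S\setminus i}C)=\bigoplus_x\widetilde H_{j-1}\bigl(\operatorname{lk}_S(C\cup\{x\})\bigr),$$
where $x$ runs over the vertices of rank $i$ in $\operatorname{lk}_SC$. This vanishes for $j<|S|-|C|-1$. The long exact sequence gives the claim for $S\setminus i$. ∎

**Theorem 5.** *Let $J\subseteq I$ be order ideals of $P$. Suppose that $I$ is Cohen–Macaulay of rank $k$, and that $J$ is either empty or Cohen–Macaulay of rank $k$ or $k-1$. If*
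$$\Psi_k(I\setminus J)=f+gb$$
*for cd-polynomials $f,g$ of degrees $k,k-1$, then $f\ge0$.*

*Proof.* If $k=0$, then $g=0$ and $f\in\{0,1\}$. For $k\ge1$, it suffices by Proposition 3 to construct a $k$-pair of index $\Psi_k(I\setminus J)$.

For a chain $C$ with $\operatorname{top}C\in I\setminus J$, let $\chi_C\in E$ be the indicator function of the flags that contain $C$ and have $x_k\in I$. For $S\subseteq[k]$, let $E_S$ be the span of the $\chi_C$ for which $C$ has rank set $S$. These functions are nonzero and have disjoint supports, so they form a basis of $E_S$.

If $C$ has no element of rank $i\in[k]$, then $\chi_C=\sum_x\chi_{C\cup\{x\}}$, summed over the $x\in I$ of rank $i$ that extend $C$. Hence $E_{S'}\subseteq E_S$ whenever $S'\subseteq S$. The same identity shows that the spaces $E_{S'}$ with $S'\subseteq S$, together with the signed inclusions between them, form the cochain complex of the pair $(I_S,J_S)$. When $J=\emptyset$, this means the augmented cochain complex of $I_S$.

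By Lemma 4, $I_S$ has no homology below degree $|S|-1$. If $J\ne\emptyset$, then $J_S$ has none below degree $|S|-2$. So our cochain complex has cohomology only in its top degree $|S|-1$, where it equals $E_S/\sum_{i\in S}E_{S\setminus i}$.

Choose a complement $W_S$ to $\sum_{i\in S}E_{S\setminus i}$ in $E_S$. Taking Euler characteristics gives
$$\dim W_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\dim E_{S'}. \tag{4}$$
By induction on $|S|$, the spaces $W_{S'}$ with $S'\subseteq S$ span $E_S$. By (4), their dimensions add up to $\dim E_S$. Hence
$$E_S=\bigoplus_{S'\subseteq S}W_{S'}. \tag{5}$$

Take $M=E_{[k]}$ and $N=E_{[k-1]}$. For $j=k$ and $j=k-1$, each generator of $R_j$ permutes or scales the basis $\{\chi_C\}$ of $E_{[j]}$. So $M$ is $R_k$-stable and $N$ is $R_{k-1}$-stable. For $i<k$, the $s_i$-orbit sums of the basis of $M$ form the basis of $E_{[k]\setminus i}$. So $M\cap U_i=E_{[k]\setminus i}$.

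By (5), a union of bases of the $W_S$ is therefore an adapted basis, and $(M,N)$ is a $k$-pair. Its index is $\sum_S(\dim W_S)\,u_S$, where $u_S$ is the word with $b$ in the positions of $S$ and $a$ elsewhere. Expanding the factors $a-b$ shows that the right side of (4) is the coefficient of $u_S$ in $\Psi_k(I\setminus J)$. ∎

Taking $I=P\setminus\{\hat1\}$, $J=\emptyset$ and $g=0$ gives Karu's theorem.

**Corollary 6.** *Every Gorenstein\* poset has a nonnegative cd-index.*

## 4. Proof of Theorem 1

**Lemma 7.** *Let $\nu>\hat0$ be an element of a graded poset in which $x\vee\nu$ exists for all $x$. For $\pi\ge\nu$, put*
$$K_\pi=\{x<\pi:x\vee\nu=\pi\},\qquad r_\pi=\Psi_{\rho(\pi)-1}(K_\pi).$$
*Then*
$$\Psi[\hat0,\pi]=r_\pi+\sum_{\nu\le\tau<\pi}r_\tau\,a\,\Psi[\tau,\pi].$$

*Proof.* Split a chain in $(\hat0,\pi)$ into a lower part $C'$, consisting of the elements not $\ge\nu$, and an upper part $C''$. Put $\tau=\operatorname{top}C'\vee\nu$. For a fixed $\tau\in[\nu,\pi]$, the part $C'$ is an arbitrary chain with top in $K_\tau$, and $C''$ is an arbitrary chain in $[\tau,\pi)$.

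If $\tau=\pi$, these chains contribute $r_\pi$. If $\tau<\pi$, the ranks below $\rho(\tau)$ contribute $r_\tau$, and the ranks above it contribute $\Psi[\tau,\pi]$. Including or omitting $\tau$ contributes $b+(a-b)=a$. ∎

*Proof of Theorem 1.* We use row vectors and matrices indexed by $[\nu,\hat1]$. Let $r=(r_\pi)$ be as in Lemma 7, and put
$$p_\pi=\Psi[\hat0,\pi],\qquad A_{\tau\pi}=\Psi[\tau,\pi]\ \ (\tau<\pi),\qquad Y_{\tau\pi}=\Psi(\operatorname{Pyr}[\tau,\pi])\ \ (\tau\le\pi).$$
All other matrix entries are zero. The entries of $p$, $A$ and $Y$ are cd-polynomials, and $Y_{\pi\pi}=1$.

*Step 1: two identities.* Lemma 7 says that
$$p=r\,(1+aA). \tag{6}$$
Now apply Lemma 7 to $\operatorname{Pyr}[\tau,\hat1]$, with $(\tau,1)$ in place of $\nu$. There $K_{(\sigma,1)}=\{(\sigma,0)\}$. The corresponding polynomial is $1$ if $\sigma=\tau$, and $\Psi[\tau,\sigma]\,b$ if $\sigma>\tau$. We obtain the pyramid formula of [ER]:
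$$Y=(1+Ab)(1+aA). \tag{7}$$
Adding (7) to its bar gives $2Y=2+Ac+cA+AdA$. By Corollary 6, all entries of $Y$ are nonnegative.

Put $L=pY^{-1}$. Since $Y$ is unitriangular, $L_\pi$ is a cd-polynomial of degree $\rho(\pi)-1$, and $L_\nu=\Psi[\hat0,\nu]$. Substitute (6) and (7) into $p=LY$, and cancel the invertible matrix $1+aA$. This gives
$$r_\pi=L_\pi+(LA)_\pi\,b, \tag{8}$$
where $(LA)_\pi$ is again a cd-polynomial.

*Step 2: $L_\pi\ge0$.* Put $k=\rho(\pi)-1$. We have $K_\pi=I\setminus J$ for the order ideals
$$I=[\hat0,\pi),\qquad J=\{x:x\vee\nu<\pi\}.$$
The ideal $I$ is Cohen–Macaulay of rank $k$. If $\pi=\nu$, then $J$ is empty.

If $\pi>\nu$, we check that $J$ is Cohen–Macaulay of rank $k$. Let $x\in J$. Some coatom of $[\hat0,\pi]$ is $\ge x\vee\nu$, and this coatom belongs to $J$. So all maximal elements of $J$ have rank $k$. For the homology condition there are two cases.

- If $x\ge\nu$, then $J_{>x}=(x,\pi)$, which has homology only in degree $k-\rho(x)-1$.
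- If $x\not\ge\nu$, then $x\vee\nu\in J_{>x}$, and $y\mapsto y\vee\nu$ maps $J_{>x}$ to itself. Comparable order-preserving maps are homotopic [Q]. So the inequalities $y\le y\vee\nu\ge x\vee\nu$ show that $J_{>x}$ is contractible.

Theorem 5, applied to (8), now gives $L_\pi\ge0$.

*Step 3: conclusion.* The entry of $p=LY$ at $\hat1$ reads
$$\Psi(\Lambda)=\Psi[\hat0,\nu]\cdot\Psi(\operatorname{Pyr}[\nu,\hat1])+\sum_{\nu<\pi\le\hat1}L_\pi\,Y_{\pi\hat1}.$$
Every term of the sum is nonnegative. ∎

The lattice hypothesis was used only for the existence of the joins $x\vee\nu$.

**Corollary 8** (Stanley's conjecture, proved in [EK]). *A Gorenstein\* lattice $\Lambda$ of rank $m\ge1$ satisfies $\Psi(\Lambda)\ge\Psi(B_m)$, where $B_m$ is the Boolean algebra of rank $m$.*

*Proof.* By [ER], $\Psi(\operatorname{Pyr}Q)=\Psi(Q)\,c+D(\Psi(Q))$ for Eulerian $Q$, where $D$ is the derivation with $D(c)=d$ and $D(d)=cd$. This linear operation preserves inequalities. The case $m=1$ is trivial. For $m\ge2$, take an atom $\nu$. Theorem 1 and induction give
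$$\Psi(\Lambda)\ge\Psi(\operatorname{Pyr}[\nu,\hat1])\ge\Psi(\operatorname{Pyr}B_{m-1})=\Psi(B_m).\qquad∎$$

## 5. The decomposition theorem

Theorem 5 also gives the other principal result of [EK]. The identity below is proved by counting chains, as in [DKT].

Let $P,Q$ be Gorenstein\* posets of the same rank. Let $\phi:P\setminus\{\hat1\}\to Q\setminus\{\hat1\}$ be surjective and order-preserving, and put
$$I^\sigma=\phi^{-1}[\hat0,\sigma],\qquad J^\sigma=\phi^{-1}[\hat0,\sigma).$$
Following [EK], call $\phi$ a *subdivision* if, for each $\sigma<\hat1$, the pair $(I^\sigma,J^\sigma)$ is near-Gorenstein\* of rank $k=\rho(\sigma)$. That is, after deleting $\hat0$, the order complexes form a real homology ball of dimension $k-1$ and its boundary. In terms of posets, $I^{\hat0}=\{\hat0\}$, and for $\hat0<\sigma<\hat1$:

- all maximal elements of $I^\sigma$ have rank $k$;
- $J^\sigma$ with a top element adjoined is Gorenstein\* of rank $k$;
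- $I^\sigma_{>x}$ is acyclic for $x\in J^\sigma$, and has the homology of a $(k-\rho(x)-1)$-sphere for $x\in I^\sigma\setminus J^\sigma$.

Put $h_{\hat0}=0$, and $h_\sigma=\Psi_{\rho(\sigma)-1}(J^\sigma)$ for $\sigma>\hat0$. In particular, $h_{\hat1}=\Psi(P)$. For $\sigma<\hat1$, define the local index
$$\Phi_\sigma=\Psi_{\rho(\sigma)}(I^\sigma)-h_\sigma\,a.$$

**Theorem 9** ([EK]). *If $\phi$ is a subdivision, then each $\Phi_\sigma$ is a nonnegative cd-polynomial, and*
$$\Psi(P)=\sum_{\sigma<\hat1}\Phi_\sigma\,\Psi[\sigma,\hat1]\ \ge\ \Psi(Q).$$

*Proof.* We have $\Phi_{\hat0}=1$. Let $\hat0<\sigma<\hat1$ and $k=\rho(\sigma)$. Adjoin to $I^\sigma$ a new element of rank $k$ lying above exactly the elements of $J^\sigma$, and then adjoin a top element.

The resulting poset is Gorenstein\*. Indeed, for $x\in J^\sigma$, the open interval from $x$ to the top is an acyclic complex with a cone attached along $J^\sigma_{>x}$. It therefore has the homology of the suspension of $J^\sigma_{>x}$. All other intervals are covered by the hypotheses.

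The cd-index of this poset is $\Psi_k(I^\sigma)+h_\sigma b=\Phi_\sigma+h_\sigma c$. Since $h_\sigma$ is a cd-polynomial, so is $\Phi_\sigma$. Next, $\Psi_k(J^\sigma)=h_\sigma(a-b)$, and hence
$$\Psi_k(I^\sigma\setminus J^\sigma)=\Phi_\sigma+h_\sigma b. \tag{9}$$
The ideals $I^\sigma$ and $J^\sigma$ are Cohen–Macaulay of ranks $k$ and $k-1$. So Theorem 5 gives $\Phi_\sigma\ge0$. Equation (9) also holds for $\sigma=\hat0$.

For any $\sigma\in Q$, group the chains $C$ counted by $h_\sigma$ according to $\tau=\phi(\operatorname{top}C)$. By (9),
$$h_\sigma=\sum_{\tau<\sigma}(\Phi_\tau+h_\tau b)\,(a-b)^{\rho(\sigma)-\rho(\tau)-1}.$$
Substitute this recursion into itself until no $h_\tau$ remains. Each $\Phi_\tau$ is then multiplied by the sum of the weights of all chains in $(\tau,\sigma)$. Thus $h_\sigma=\sum_{\tau<\sigma}\Phi_\tau\Psi[\tau,\sigma]$, and $\sigma=\hat1$ gives the identity. All its terms are nonnegative by Corollary 6, and the term at $\hat0$ is $\Psi(Q)$. ∎
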